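\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\subjclass[2020]{Primary: 37E05. Secondary: 37A05, 11K50}
\keywords{interval translation map, finite type, Gauss map, subinvariant measure}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\medskip}

\def\a{\alpha}
\def\b{\beta}
\def\ab{(\a,\b)}
\def\Tab{T_{\a,\b}}

\begin{document}

\title{A Gauss measure for the Bruin--Troubetzkoy interval translation mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bruin and Troubetzkoy that almost every
interval translation mapping in their family is of finite type. A telescoping
series shows that the finite measure $d\a\,d\b/(\a(1-\b))$ is strictly
subinvariant for their Gauss map, and this forces almost every parameter to
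escape. The same series handles Bruin's families on any number of intervals.
\end{abstract}
\maketitle

\section{Introduction}

An interval translation mapping (ITM) cuts an interval into finitely many pieces
and translates each of them, the images being allowed to overlap. These maps
were introduced by Boshernitzan and Kornfeld \cite{BK}, who found an example
whose successive images shrink forever and asked whether this behavior is
exceptional. That it occurs only on a null set of parameters is known for double
rotations \cite{SIA,BC}, for ITMs on three intervals \cite{V}, and for a family
with arbitrarily many intervals \cite{Br}. To our knowledge the general question
is open; its topological counterpart is settled in \cite{DSS}.

The first result of this kind for a family containing the example of \cite{BK}
is due to Bruin and Troubetzkoy \cite[Theorem 6]{BT}. They renormalize a
two-parameter family by means of a map $G$ of the parameter triangle, and show
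that the set $A$ of points which never leave the triangle is null. Their
argument rests on the expansion of $G^2$, with a first return construction to
avoid a neutral fixed point. Artigiani, Hubert and Skripchenko \cite{AHS} gave
another proof. They recast the renormalization as a simplicial system and apply
Fougeron's theory \cite{F}, which also yields the stronger conclusion that $A$
has Hausdorff dimension less than $2$.

In this note we obtain the theorem of Bruin and Troubetzkoy from a single
inequality. We write down a finite measure, equivalent to area, for which every
set of positive measure is strictly larger than its preimage under $G$. As $A$
is contained in its own preimage, it is null. No estimate of expansion or
distortion is needed, $G$ is applied only once, and the neutral point requires
no attention. The proof uses no result from the literature beyond the change of
variables formula. It does not give the dimension bound of \cite{AHS}.

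The map $G$ and the inducing step of Section~\ref{secInd} come from \cite{BT},
and the fact that an ITM on two intervals is of finite type comes from
\cite{BK}; we prove what we need of both. Detecting dissipation by a subinvariant
density is a classical device (see \cite{Fo}), and test functions for transfer
operators are used in the study of other projective gaskets (see \cite{DL}). Our
telescoping series is modelled on the one that proves the invariance of Gauss's
measure $dx/(1+x)$. The new ingredient is the density, which we have not found
in earlier work on these maps.

\section{Statement of results}

A map $f:X\to X$ is of {\em finite type} if $f^n(X)=f^{n+1}(X)$ for some
$n\ge0$, and it is {\em aperiodic} if it has no periodic point. Let $I=[0,1)$
and $U=\{\ab: 0<\b<\a<1\}$. (In \cite{BT} this open triangle is called
$U^\circ$. Its boundary is null and can be ignored.) For $\ab\in U$ define
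$\Tab:I\to I$ by
\[
\Tab(x)=
\begin{cases}
x+\a & \text{if } 0\le x<1-\a,\\
x+\b & \text{if } 1-\a\le x<1-\b,\\
x+\b-1 & \text{if } 1-\b\le x<1.
\end{cases}
\]
Write $1=k\a+\delta$, where $k=\lfloor 1/\a\rfloor$ and $0\le\delta<\a$. The
{\em Gauss map} $G:U\to\mathbb R^2$ of \cite{BT} is
\[
G\ab=\Big(\frac\b\a,\ \frac{\b-1}{\a}+k\Big)
=\Big(\frac\b\a,\ \frac{\b-\delta}{\a}\Big).
\]
Thus $G\ab\in U$ exactly when $0<\delta<\b$. The parameters which can be
iterated forever form the Borel set
\[
A=\bigcap_{n\ge0}G^{-n}(U).
\]

\begin{theorem}[Bruin and Troubetzkoy]\label{thmMain}
The set $A$ is Lebesgue null. For Lebesgue almost every $\ab\in U$, the map
$\Tab$ is aperiodic and of finite type.
\end{theorem}

The theorem follows from two propositions. Let $\mu$ be the measure on $U$ with
density
\[
h\ab=\frac1{\a(1-\b)}.
\]

\begin{proposition}\label{propMeas}
The measure $\mu$ is finite, and $\mu(G^{-1}E)<\mu(E)$ for every Borel set
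$E\subset U$ with $\mu(E)>0$.
\end{proposition}

\begin{proposition}\label{propFinite}
If $\ab\in U\setminus A$, then $\Tab$ is of finite type.
\end{proposition}

\begin{proofof}{Theorem \ref{thmMain}}
We have $A\subset G^{-1}A$, so $\mu(A)\le\mu(G^{-1}A)$.
Proposition~\ref{propMeas} gives $\mu(A)=0$, and since $h>0$, the set $A$ is
Lebesgue null. By Proposition~\ref{propFinite}, almost every $\Tab$ is of finite
type. Finally, an orbit of period $n$ gives a relation $p\a+q\b\in\mathbb Z$
with integers $p,q\ge0$ and $p+q=n$. Hence $\Tab$ is aperiodic unless $\ab$ lies
on one of countably many lines.
\end{proofof}

The propositions are proved in Sections~\ref{secMeas} and~\ref{secInd}. In
Section~\ref{secMore}, which is not needed for Theorem~\ref{thmMain}, we apply
the same argument to the families studied by Bruin \cite{Br}. For $d\ge1$ let
$U_d=\{\a\in\mathbb R^d: 1>\a_1>\dots>\a_d>0\}$, put $\a_0=1$, and define
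\[
T_\a(x)=
\begin{cases}
x+\a_j & \text{if } 1-\a_{j-1}\le x<1-\a_j,\quad 1\le j\le d,\\
x+\a_d-1 & \text{if } 1-\a_d\le x<1.
\end{cases}
\]

\begin{theorem}[Bruin]\label{thmMore}
For each $d\ge1$ and Lebesgue almost every $\a\in U_d$, the map $T_\a$ is
aperiodic and of finite type.
\end{theorem}

\section{The Gauss map loses mass}\label{secMeas}

\begin{proofof}{Proposition \ref{propMeas}}
The total mass is
\[
\mu(U)=\int_0^1\frac{-\log(1-\a)}{\a}\,d\a=\sum_{n\ge1}\frac1{n^2}<\infty .
\]
Solving $G\ab=(x,y)$, we find that a point $(x,y)\in U$ has exactly one preimage
with $\lfloor1/\a\rfloor=k$ for each $k\ge1$, namely
\[
g_k(x,y)=\Big(\frac1w,\ \frac xw\Big),\qquad w=k+x-y\in(k,k+1).
\]
The map $g_k$ is smooth and injective, with $|\det Dg_k|=w^{-3}$. Also
$h(g_k(x,y))=w^2/(w-x)=w^2/(k-y)$. So the term
$h(g_k(x,y))\,|\det Dg_k(x,y)|$ equals $1/((k-y)(k-y+x))$, and the sum of these
terms is
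\begin{equation}\label{eqKey}
\begin{split}
\sum_{k\ge1}\frac1{(k-y)(k-y+x)}
&=\frac1x\sum_{k\ge1}\Big(\frac1{k-y}-\frac1{k-y+x}\Big)\\
&<\frac1x\sum_{k\ge1}\Big(\frac1{k-y}-\frac1{k-y+1}\Big)
=\frac1{x(1-y)} .
\end{split}
\end{equation}
The inequality holds because $x<1$, and the last expression is $h(x,y)$. Since
$G^{-1}E$ is the disjoint union of the sets $g_k(E)$, a change of variables gives
\[
\mu(G^{-1}E)=\int_E\ \sum_{k\ge1}(h\circ g_k)\,|\det Dg_k|\ <\ \int_E h=\mu(E)
\]
whenever $0<\mu(E)<\infty$.
\end{proofof}

\section{Escape implies finite type}\label{secInd}

\begin{lemma}\label{lemReturn}
Let $T:X\to X$ be a map and $J\subset X$. Suppose there is an $M$ such that for
every $x\in X$ one of the points $T(x),\dots,T^M(x)$ lies in $J$. If the first
return map $S:J\to J$ is of finite type, then so is $T$.
\end{lemma}

\begin{proof}
Choose $N$ such that $K=S^N(J)$ satisfies $S(K)=K$. The sets $T^n(X)$ decrease,
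and their intersection $\Omega$ satisfies $T(\Omega)\subset\Omega$. For every
$n$ we have $K=S^n(K)\subset T^n(X)$, so $K\subset\Omega$. Each orbit meets $K$
by time $L=M(N+1)$ and stays in $\Omega$ from then on. Hence
$T^L(X)\subset\Omega\subset T^{L+1}(X)\subset T^L(X)$.
\end{proof}

\begin{proofof}{Proposition \ref{propFinite}}
Let $\ab\in U$, $T=\Tab$ and $J=[1-\a,1)$. To the left of $J$ the map $T$ adds
$\a$. So every $z\in I$ reaches $J$ in at most $k$ steps, and it arrives at the
unique point of $J$ congruent to $z$ modulo $\a$. In particular,
Lemma~\ref{lemReturn} applies with $M=k+1$. Use the coordinate
$u=x-(1-\a)\in[0,\a)$ on $J$. Since $1\equiv\delta \pmod\a$, the first return
map is
\[
S(u)=
\begin{cases}
u+\b & \text{if } 0\le u<\a-\b,\\
(u+\b-\delta) \bmod \a & \text{if } \a-\b\le u<\a.
\end{cases}
\]
There are three cases.

(i) $0<\delta<\b$, that is, $G\ab\in U$. Put $\gamma=\b-\delta$. Then $S$ adds
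$\b$ on $[0,\a-\b)$, adds $\gamma$ on $[\a-\b,\a-\gamma)$, and adds $\gamma-\a$
on $[\a-\gamma,\a)$. After division by $\a$, this is the map $T_{G\ab}$.

(ii) $\delta=0$. Then $S$ is a rotation, so it is of finite type.

(iii) $\delta\ge\b$. Then $S$ exchanges the intervals $[\a-\delta,\a-\b)$ and
$[\a-\b,\a)$, the first of which may be empty. So it maps their union $K$ onto
itself. A point to the left of $K$ moves to the right by $\b$ at each step until
it enters $K$. Thus $S^n([0,\a))=K$ for all $n\ge\a/\b$, and $S$ is of finite
type.

Now suppose that $\ab\notin A$. The last point of its $G$-orbit that lies in $U$
falls under (ii) or (iii), so by Lemma~\ref{lemReturn} the corresponding ITM is
of finite type. All earlier points fall under (i). Applying the lemma to each of
them in reverse order shows that $\Tab$ is of finite type.
\end{proofof}

\section{More intervals}\label{secMore}

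\begin{proofof}{Theorem \ref{thmMore}}
As before, $T_\a$ is aperiodic outside countably many hyperplanes. For finite
type we use induction on $d$. If $d=1$, then $T_\a$ is a rotation. Let $d\ge2$,
write $1=k\a_1+\delta$ with $k=\lfloor1/\a_1\rfloor$, and put
\[
G(\a)=\frac1{\a_1}(\a_2,\dots,\a_d,\a_d-\delta),\qquad
h(\a)=\frac1{\a_1\cdots\a_{d-1}(1-\a_d)} .
\]
Expanding $1/(1-\a_d)$ and integrating over $\a_d,\dots,\a_1$ in turn gives
$\int_{U_d}h=\sum_n n^{-d}<\infty$; this is the familiar iterated integral for
$\zeta(d)$. The inverse branches of $G$ over $U_d$ are
\[
g_k(x)=\frac1w(1,x_1,\dots,x_{d-1}),\qquad w=k+x_{d-1}-x_d,
\]
and $|\det Dg_k|=w^{-d-1}$. By \eqref{eqKey}, applied at $(x_{d-1},x_d)$,
\[
\sum_{k\ge1}h(g_k(x))\,|\det Dg_k(x)|
=\frac1{x_1\cdots x_{d-2}}\sum_{k\ge1}\frac1{(k-x_d)(k-x_d+x_{d-1})}<h(x).
\]
So $\bigcap_nG^{-n}(U_d)$ is null, exactly as for $d=2$.

The first return map $S$ of $T_\a$ to $[1-\a_1,1)$ is computed as in
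Section~\ref{secInd}, and Lemma~\ref{lemReturn} again applies. In the coordinate
$u\in[0,\a_1)$, the map $S$ adds $\a_j$ on $[\a_1-\a_{j-1},\a_1-\a_j)$ for
$2\le j\le d$, and adds $\a_d-\delta$ modulo $\a_1$ on $[\a_1-\a_d,\a_1)$. If
$G(\a)\in U_d$, that is, if $0<\delta<\a_d$, then $S$ is a rescaled copy of
$T_{G(\a)}$.

Otherwise, outside the null set where $\delta\in\{0,\a_2,\dots,\a_d\}$, we have
$\a_j<\delta<\a_{j-1}$ for some $2\le j\le d$. Then $S$ maps
$K=[\a_1-\delta,\a_1)$ into itself, and $S|_K$ is a rescaled copy of $T_{\a'}$,
where $\a'=(\a_j,\dots,\a_d)/\delta\in U_{d-j+1}$. Points to the left of $K$
move to the right by at least $\a_d$ at each step, so they enter $K$ in bounded
time. By two applications of Lemma~\ref{lemReturn}, $T_\a$ is of finite type
whenever $T_{\a'}$ is. Since $\delta$ depends on $\a_1$ alone, the induction
hypothesis and Fubini's theorem give a null set $B\subset U_d$ such that $T_\a$
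is of finite type whenever $\a\notin B$ and $G(\a)\notin U_d$.

The maps $g_k$ are smooth, so all the sets $G^{-n}(B)$ are null. Thus the
$G$-orbit of almost every $\a$ leaves $U_d$ without meeting $B$. Applying
Lemma~\ref{lemReturn} backwards along such an orbit shows that $T_\a$ is of
finite type.
\end{proofof}

\end{document}
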